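# Palindromic continued fractions and Perron's formula

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

No real algebraic number of degree at least three is known to have bounded partial quotients, and none is known to have unbounded ones. One can, however, rule out many specific patterns in the continued fractions of these numbers. Liouville [7] excluded very fast growth. Repetitions of long blocks were treated by Maillet [8] and Baker [4], and later in [1, 3, 11], among other works.

Adamczewski and Bugeaud [2] showed that symmetric patterns can be excluded too. Their main result consists of three transcendence criteria: for palindromic prefixes, for prefixes $UV\overline U$, and for prefixes $WUV\overline U$, where $\overline U$ is the word $U$ read backwards. Bugeaud [5] later relaxed the restriction on the length of $W$ in the third criterion. For the last two kinds of prefix, the proofs apply the Schmidt Subspace Theorem twice, because the first application leaves one subspace that cannot be excluded.

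The purpose of this note is to obtain all three criteria, with Bugeaud's improvement, from a single application of the Subspace Theorem. The idea is to compare the numbers $q|q\alpha-p|$ attached to two convergents $p/q$ of $\alpha$. Perron's classical formula expresses such a number in terms of the neighbouring partial quotients, and it does not distinguish left from right. The values at the middle of $U$ and at the middle of $\overline U$ are therefore very close. We show that this cannot happen when $\alpha$ is algebraic of degree at least three.

Section 2 contains the statements, and Section 3 compares the argument with earlier ones. Section 4 recalls the Subspace Theorem and proves three elementary lemmas. The theorems are proved in Sections 5 and 6.

## 2. Main results

In what follows, $\mathbf a=a_1a_2\ldots$ is an infinite word whose letters are positive integers, and $p_k/q_k$ is the $k$-th convergent to the irrational number
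$$
\alpha=[0;a_1,a_2,\ldots].
$$
A finite word $U=u_1\ldots u_m$ has length $|U|=m$ and mirror image $\overline U=u_m\ldots u_1$. It is a *palindrome* when $U=\overline U$. The words $V_n$ and $W_n$ below may be empty.

We begin with the criteria to be reproved.

**Theorem 1** ([2]). *If infinitely many prefixes of $\mathbf a$ are palindromes, then $\alpha$ is quadratic or transcendental.*

**Theorem 2** ([2], [5]). *Suppose that $\mathbf a$ is not eventually periodic and that $(q_\ell^{1/\ell})_{\ell\ge1}$ is bounded. Suppose also that there are finite words $U_n,V_n,W_n$, for $n\ge1$, such that:*

(i) *$\mathbf a$ begins with $W_nU_nV_n\overline{U_n}$;*

(ii) *the quotients $(|V_n|+|W_n|)/|U_n|$ are bounded;*

(iii) *$|U_n|$ tends to infinity.*

*Then $\alpha$ is transcendental.*

Theorem 2 of [2] is the case where every $W_n$ is empty. Theorem 3 of [2] is the case where
$$
\frac{|U_n|}{|W_n|}\ge w'>2\,\frac{\log M}{\log m}-1
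$$
for a fixed $w'$, with $M$ and $m$ the upper and lower limits of $q_\ell^{1/\ell}$. The form given here is Theorem 5.1 of [5].

Theorems 1 and 2 can be treated together if words are measured by their *weight*
$$
\|u_1\ldots u_m\|=\sum_{i=1}^m\log_2(1+u_i).
$$
The weight is additive under concatenation, and $\|\overline U\|=\|U\|\ge|U|$.

**Theorem 3.** *Suppose that there are finite words $U_n,V_n,W_n$, for $n\ge1$, such that:*

(i) *$\mathbf a$ begins with $W_nU_nV_n\overline{U_n}$ or with $W_nU_nV_nU_n$;*

(ii) *the quotients $(\|V_n\|+\|W_n\|)/\|U_n\|$ are bounded;*

(iii) *$|U_n|$ tends to infinity.*

*Then $\alpha$ is quadratic or transcendental.*

A statement of essentially this strength is indicated by Lin [6, Remark 1.8], so the contribution here is the proof. The second alternative in (i) is not needed for Theorems 1 and 2. We include it because it costs one sentence, and it yields Bugeaud's criterion [5, Theorem 3.1], which underlies his theorem on automatic continued fractions.

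Theorem 3 rests on a statement about the numbers
$$
\theta_k=q_k\,|q_k\alpha-p_k|,
$$
which appears to be new.

**Theorem 4.** *Let $\varepsilon>0$. Suppose that there is a sequence of pairs of indices $(k,\ell)$ along which $k$ and $q_\ell/q_k$ tend to infinity and*
$$
|\theta_k-\theta_\ell|\le q_\ell^{-\varepsilon}.\tag{2.1}
$$
*Then $\alpha$ is quadratic or transcendental.*

## 3. On the earlier proofs

In [2], the prefix $WUV\overline U$ is extended to form an auxiliary rational $P/Q=[0;WUV\overline U\,\overline W]$, with penultimate convergent $P'/Q'$. After estimates on continuants, the Subspace Theorem is applied to $(Q,Q',P,P')$. The outcome is the relation $Q'=P$. This is no contradiction, since it does hold when $V$ is a palindrome. A second system of linear forms, a second estimate and a second application are then required.

The proof of [5, Theorem 5.1] keeps these two stages. Repetitions are handled in [5] by a separate argument, with quadratic approximants, two cases and four applications of the Subspace Theorem. Lin [6] treats pairs of algebraic numbers by descending from four variables to three and then to two. Maucourant and Simon [9] give a geometric version of the argument for repetitions, starting from the same four linear forms as [5].

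The proof below uses two convergents of $\alpha$ itself and constructs no auxiliary approximant. The product of the linear forms is given by an exact identity. Since the two convergents have different orders of magnitude, any linear relation produced by the Subspace Theorem ends the proof at once. There is no exceptional subspace and hence no second stage.

We work in six variables instead of four, which makes no difference for these qualitative statements. Theorem 1 on its own already has a very short proof in [2], based on [12]. For that statement the gain is only that it needs no Diophantine argument of its own. The real shortening concerns the two quasi-palindromic criteria.

Several ingredients are borrowed. Lemma 1 and its mirror symmetry are standard in the study of the Lagrange spectrum. The forms $L_1,L_2,L_3$ of Section 5 occur in the last step of the proof of [5, Theorem 3.1]. Passing to the limit in a linear relation is also how the proofs in [1, 2, 5] conclude.

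## 4. Auxiliary results

As in [2] and [5], the one deep tool is the Subspace Theorem; see [13] or [14].

**Theorem A** (W. M. Schmidt). *Let $L_1,\ldots,L_m$ be $m\ge2$ linearly independent linear forms in $m$ variables, with algebraic coefficients, and let $\delta>0$. Then finitely many proper subspaces of $\mathbf Q^m$ contain all the non-zero points $\mathbf x\in\mathbf Z^m$ for which*
$$
|L_1(\mathbf x)\cdots L_m(\mathbf x)|\le\bigl(\max_i|x_i|\bigr)^{-\delta}.
$$

From the theory of continued fractions (see [10]) we take the recurrence $q_k=a_kq_{k-1}+q_{k-2}$, with $q_{-1}=p_0=0$ and $q_0=p_{-1}=1$, and the identity
$$
[0;a_1,\ldots,a_{k-1},a_k+x]=\frac{p_k+xp_{k-1}}{q_k+xq_{k-1}}
=\frac{p_k}{q_k}+\frac{(-1)^k\,x}{q_k(q_k+xq_{k-1})},\qquad 0\le x\le1.\tag{4.1}
$$
For $k=0$ the left-hand side is read as $x$. The notation $[0;X\ldots]$ stands for any continued fraction, finite or infinite, whose partial quotients begin with the word $X$.

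**Lemma 1** (Perron's formula). *For $k\ge0$ we have $q_k(q_k\alpha-p_k)=(-1)^k\theta_k$ and*
$$
\frac1{\theta_k}=[0;a_k,\ldots,a_1]+a_{k+1}+[0;a_{k+2},a_{k+3},\ldots].
$$
*In particular, $\theta_k<1/a_{k+1}\le1$.*

**Proof.** Take $x=[0;a_{k+1},a_{k+2},\ldots]$ in (4.1). This gives the sign, and also $1/\theta_k=q_{k-1}/q_k+1/x$. The recurrence gives $q_{k-1}/q_k=[0;a_k,\ldots,a_1]$. ∎

**Lemma 2.** *Put $D_j=q_j(q_j+q_{j-1})$. For $0\le k\le\ell$ we have*
$$
\frac{q_\ell}{q_k}\le2^{\|a_{k+1}\ldots a_\ell\|}\le\frac{D_\ell}{D_k}\le2\Bigl(\frac{q_\ell}{q_k}\Bigr)^2.
$$

**Proof.** For $j\ge1$, the recurrence shows that $q_j\le(1+a_j)q_{j-1}\le q_j+q_{j-1}$ and $q_{j-1}+q_{j-2}\le q_j$. Hence $q_j/q_{j-1}\le1+a_j\le D_j/D_{j-1}$. Multiply over $k<j\le\ell$, and note that $q_j^2\le D_j\le2q_j^2$ for $j\ge0$. ∎

**Lemma 3.** *Two numbers of the form $[0;X\ldots]$ differ by at most $2^{-\|X\|}$.*

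**Proof.** Since $\mathbf a$ is arbitrary, we may write $X=a_1\ldots a_k$. Both numbers are values of (4.1), and these values fill an interval of length $1/D_k$. As $D_0=1$, Lemma 2 gives $D_k\ge2^{\|X\|}$. ∎

## 5. Proof of Theorem 4

Assume that $\alpha$ is algebraic. After passing to a subsequence, the sign $\sigma=(-1)^{\ell-k}$ is constant. The linear forms
$$
\begin{aligned}
L_1&=X_1, & L_4&=X_4,\\
L_2&=\alpha X_1-X_2, & L_5&=\alpha X_4-X_5-\sigma(\alpha X_1-X_2),\\
L_3&=\alpha^2X_1-2\alpha X_2+X_3,\qquad & L_6&=\alpha^2X_4-2\alpha X_5+X_6
\end{aligned}
$$
have algebraic coefficients. They are independent, because their matrix is triangular with diagonal entries $\pm1$. At the integer point
$$
\mathbf x=(q_k^2,\ q_kp_k,\ p_k^2,\ q_\ell^2,\ q_\ell p_\ell,\ p_\ell^2)
$$
we have $L_3=(q_k\alpha-p_k)^2$ and $L_6=(q_\ell\alpha-p_\ell)^2$. Lemma 1 therefore gives
$$
L_1L_3=\theta_k^2,\qquad L_4L_6=\theta_\ell^2,\qquad L_2=(-1)^k\theta_k,\qquad L_5=(-1)^\ell(\theta_\ell-\theta_k).
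$$
Together with (2.1), this yields
$$
|L_1(\mathbf x)\cdots L_6(\mathbf x)|=\theta_k^3\,\theta_\ell^2\,|\theta_k-\theta_\ell|\le(q_\ell^2)^{-\varepsilon/2}.
$$

For all but finitely many pairs, $q_\ell^2$ is the largest coordinate of $\mathbf x$. By Theorem A, one rational hyperplane contains $\mathbf x$ for infinitely many pairs. In other words, there are integer polynomials $f$ and $g$ of degree at most two, not both zero, such that
$$
q_k^2\,f(p_k/q_k)+q_\ell^2\,g(p_\ell/q_\ell)=0\tag{5.1}
$$
along a subsequence.

Divide (5.1) by $q_\ell^2$. Both convergents tend to $\alpha$ and $q_k/q_\ell$ tends to $0$, so $g(\alpha)=0$. The polynomial $g$ is not zero, since otherwise the non-zero polynomial $f$ would vanish at infinitely many convergents. Hence $\alpha$ is quadratic. ∎

## 6. Proofs of Theorems 1 to 3

**Proof of Theorem 3.** We omit the index $n$ and put $u=\|U\|$, which tends to infinity. By (ii), the prefix in (i) has weight at most $Cu$, with $C$ independent of $n$.

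Write $U=AcB$, where $c$ is a letter and $Ac$ is the shortest prefix of $U$ of weight at least $u/2$. Then $\|A\|<u/2$, so that
$$
\|Ac\|\ge u/2\qquad\text{and}\qquad\|cB\|\ge u/2.\tag{6.1}
$$
The word $\mathbf a$ begins with
$$
W\,A\,c\,B\,V\,\overline B\,c\,\overline A\qquad\text{or with}\qquad W\,A\,c\,B\,V\,A\,c\,B.
$$
Let $k+1<\ell+1$ be the positions of the two displayed letters $c$.

Reading outwards from the first $c$, we find $\overline A$ on the left and $B$ on the right. From the second $c$ we find the same two words, with the sides exchanged in the first case and unchanged in the second. By Lemma 1, both $1/\theta_k$ and $1/\theta_\ell$ are thus of the form
$$
c+[0;\overline A\ldots]+[0;B\ldots],
$$
and $\theta_k\theta_\ell\le c^{-2}\le2/(1+c)$. Lemma 3 and (6.1) now give
$$
|\theta_k-\theta_\ell|=\theta_k\theta_\ell\,\Bigl|\frac1{\theta_k}-\frac1{\theta_\ell}\Bigr|
\le\frac{2\bigl(2^{-\|A\|}+2^{-\|B\|}\bigr)}{1+c}
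=2\bigl(2^{-\|Ac\|}+2^{-\|cB\|}\bigr)\le4\cdot2^{-u/2}.
$$
By Lemma 2 we have $q_\ell\le2^{Cu}$. Hence (2.1) holds with $\varepsilon=1/(4C)$ as soon as $u\ge8$.

Finally, the prefix $a_1\ldots a_{k+1}$ ends with $Ac$, so its weight tends to infinity, and therefore so does $k$. The word $a_{k+1}\ldots a_\ell$ begins with $cB$, so Lemma 2 gives $2(q_\ell/q_k)^2\ge2^{u/2}$, and $q_\ell/q_k$ tends to infinity. Theorem 4 applies. ∎

It remains to check condition (ii) of Theorem 3 in the two special cases. The constants implied by $O$ do not depend on $n$.

**Proof of Theorem 2.** The length $t$ of $W_nU_nV_n$ is $O(|U_n|)$, and $\log q_t=O(t)$. By Lemma 2,
$$
\|V_n\|+\|W_n\|\le1+2\log_2q_t=O(|U_n|)=O(\|U_n\|).
$$
By Theorem 3, $\alpha$ is quadratic or transcendental. Since $\mathbf a$ is not eventually periodic, Lagrange's theorem shows that it is not quadratic. ∎

**Proof of Theorem 1.** Assume that $\alpha$ is algebraic, of degree $d\ge2$. Write the palindromic prefixes of length at least two as $U_nV_n\overline{U_n}$, where $h=|U_n|$ tends to infinity and $V_n$ is either empty or the letter $a_{h+1}$. Liouville's inequality [7] provides $\gamma>0$ such that $|\alpha-p/q|\ge\gamma q^{-d}$ for all integers $p$ and $q\ge1$. By Lemmas 1 and 2,
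$$
a_{h+1}<1/\theta_h\le\gamma^{-1}q_h^{d-2}\le\gamma^{-1}2^{(d-2)\|U_n\|}.
$$
Thus $\|V_n\|=O(\|U_n\|)$. Theorem 3, with $W_n$ empty, shows that $\alpha$ is quadratic. ∎
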